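\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\operatorname{E}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}

\title{Optimality of Uniform Sampling:\\ Tight Space Bounds for Densest Subgraph in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Esfandiari, Hajiaghayi and Woodruff \cite{EHW}, and independently McGregor et al.\ \cite{MTVV}, show that uniform edge sampling finds a $(1-\epsilon)$-approximate \emph{densest subgraph} in one pass over a dynamic graph stream, with $\tilde O(n/\epsilon^2)$ space and polylogarithmic update time. The best lower bound that we know of is $\Omega(n\log n)$ bits \cite{LNSW}.

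We determine the space complexity of this problem up to a constant factor. For every $\epsilon>0$ bounded away from $1$, it is
\[
\Theta\big(\min\{n^2,\ \epsilon^{-2}\,n\log^3(2+\epsilon^2n)\}\big)\text{ bits.}
\]
Our algorithm attains this bound with worst-case update time $O(\log(2+\epsilon^2n))$. The lower bound holds for arbitrary randomized algorithms, and shows that every constant-factor approximation needs $\Omega(n\log^3n)$ bits.

The lower bound comes from a general family of hard streams, which has further applications. We obtain the same tight bound for densest bipartite subgraph. For $2\le\alpha\le n^{1/100}$, we also show that $O(\alpha^{-2}n\log^3n)$ bits suffice for a $1/\alpha$-approximation, and that this is optimal up to a factor $O(\log\alpha)$.
\end{abstract}

\section{Introduction}

This paper asks how much memory is needed to find a dense subgraph when the edges of a graph are inserted and deleted in a stream. Uniform sampling is the standard approach. We show that, suitably implemented, it is optimal, including its dependence on the accuracy and all of its logarithmic factors.

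Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. For a nonempty $S\subseteq V$, let $e_G(S)$ be the number of edges inside $S$ and let $\den_G(S)=e_G(S)/|S|$. The \emph{densest subgraph problem} asks for a set attaining $\opt(G)=\max_S\den_G(S)$. A \emph{$(1-\epsilon)$-approximate solution} is a set $S$ with $\den_G(S)\ge(1-\epsilon)\opt(G)$. All our results concern finding such a set, as opposed to estimating $\opt(G)$.

Offline, the problem can be solved exactly in polynomial time; see Charikar \cite{Charikar}. Bahmani, Kumar and Vassilvitskii \cite{BKV} give multi-pass streaming algorithms, and prove that a one-pass $1/\alpha$-approximation needs $\Omega(n/\alpha^2)$ bits. Bhattacharya et al.\ \cite{BHNT} obtain a $(0.5-\epsilon)$-approximation in one pass over a dynamic stream with near-linear space.

Esfandiari, Hajiaghayi and Woodruff \cite[Theorem 1.1]{EHW} and McGregor, Tench, Vorotnikova and Vu \cite{MTVV} raise the ratio to $1-\epsilon$ by solving the problem on $O(\epsilon^{-2}n\log n)$ uniformly sampled edges. They use $\tilde O(n/\epsilon^2)$ space and $\tilde O(1)$ update time, where $\tilde O$ hides powers of $\log n$. Mitrovi\'c and Pan \cite{MP} have since obtained a one-pass near-linear-space algorithm for directed graphs.

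Recently, Liu, Nguyen, Singer and Woodruff \cite{LNSW} examined the logarithmic factors in insertion-only streams, where the sample fits in $O(\epsilon^{-2}n\log^2n)$ bits. They prove an $\Omega(n\log n)$ lower bound, and show that $O(n/\epsilon^2)$ bits suffice when $m=\Omega(n^2)$. We know of no stronger lower bound for dynamic streams.

Throughout, a \emph{dynamic stream} is a sequence of updates, fixed in advance, each of which inserts an absent edge or deletes a present one. Space is the number of bits kept while reading the stream; the computation after the last update is not charged for space. Our algorithms pay for their random bits, whereas our lower bounds allow a free random string. Time is measured on a RAM with $\Theta(\log n)$-bit words. We write $\log$ for $\log_2$ and assume that $n$ is sufficiently large.

\subsection{Our Results}

Our main result replaces the $\tilde O$ bounds of \cite{EHW,MTVV} by a bound that is tight up to a constant factor.

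\begin{theorem}\label{thm:main}
Fix $c>0$. For $0<\epsilon\le1-c$, possibly depending on $n$, let
\[
\Phi(n,\epsilon)=\min\{n^2,\ \epsilon^{-2}\,n\log^3(2+\epsilon^2n)\}.
\]
\begin{enumerate}[(a)]
\item One can find a $(1-\epsilon)$-approximate densest subgraph in one pass over a dynamic stream, with probability at least $1-1/n$, using $O(\Phi(n,\epsilon))$ bits. The worst-case update time is $O(\log(2+\epsilon^2n))$, and the output is computed in polynomial time.
\item Every one-pass algorithm that solves this problem with probability at least $2/3$ uses $\Omega_c(\Phi(n,\epsilon))$ bits. This holds even if the graph is bipartite and no edge is inserted twice.
\end{enumerate}
\end{theorem}

Part (b) is the main contribution. For $\epsilon\ge n^{-0.49}$ it raises the lower bound of \cite{LNSW} by a factor $\epsilon^{-2}\log^2n$ in dynamic streams. It also shows that deletions make the problem harder by a factor $\Omega(\log n)$ in this range. For these $\epsilon$, the space bound of part (a) alone can be obtained by combining the sampling of \cite{EHW,MTVV} with optimal sparse recovery. Part (a) extends it to all $\epsilon$ and attains it with logarithmic update time.

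Next, we let the approximation ratio tend to zero. The space then becomes sublinear, and we determine it up to a factor $O(\log\alpha)$. We have not closed this remaining gap.

\begin{theorem}\label{thm:alpha}
Consider finding a $1/\alpha$-approximate densest subgraph in one pass over a dynamic stream, with probability at least $2/3$.
\begin{enumerate}[(a)]
\item For $2\le\alpha\le\sqrt n$, polynomial time and $O(\alpha^{-2}n\log^3n)$ bits suffice.
\item For $2\le\alpha\le n^{1/100}$, every algorithm uses $\Omega(\alpha^{-2}n\log^3n/\log\alpha)$ bits.
\end{enumerate}
\end{theorem}

Finally, the \emph{densest bipartite subgraph} problem of \cite{EHW} asks for disjoint sets $A,B$ that maximize the number of edges between them divided by $|A|+|B|$.

\begin{theorem}\label{thm:bip}
Theorem \ref{thm:main} also holds for densest bipartite subgraph, except that the output is computed in exponential time.
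\end{theorem}

The algorithms are in Section \ref{sec:DS}. The lower bounds follow in Section \ref{sec:App} from one theorem about a general family of streams, proved in Section \ref{sec:GF}. In these streams a few \emph{planted} vertices send a slightly larger share of their edges to a small set of \emph{hubs}. Since planted vertices are polynomially rare, recognizing them takes about $\epsilon^{-2}\log n$ edges per vertex. The hubs emerge only through deletions, so each of these edges must be remembered with about $\log n$ bits. The deletions also select one of about $\log n$ density scales, and the costs of the scales add up.

Several ingredients have precedents. Logarithmic factors arise from small error probabilities in Jayram and Woodruff \cite{JW}, and from nested deletions in Kapralov et al.\ \cite{KNPWWY}. Nelson and Yu \cite{NY} combine the two effects to prove an $\Omega(n\log^3n)$ bound for spanning forests. There, the output must be correct at every vertex. An approximate densest subgraph may be wrong at many vertices, so we need another source of small error probabilities, which the rare planted vertices supply. Hiding an instance in a dense graph that is then mostly deleted is an idea used by Dark and Konrad \cite{DK} for matchings.

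\section{Densest Subgraph}\label{sec:DS}

This section proves the two upper bounds. As in \cite{EHW}, we sample edges at geometrically decreasing rates and keep a sparse recovery structure for each rate. We use a single expander both for hashing, following Siegel \cite{Siegel}, and for sparse recovery, following Sipser and Spielman \cite{SS}.

We first need three bounds for limited independence. The first two use the method of \cite{SSS}, and the third is due to Bellare and Rompel \cite{BR}.

\begin{lemma}\label{lm:tails}
Let $X$ be a sum of $k$-wise independent Boolean random variables, and let $\mu=\E X$.
\begin{enumerate}[(a)]
\item $\E\big[(1+\delta)^X\one[X\le k]\big]\le e^{\delta\mu}$ for every $\delta\ge0$.
\item $\Pr(X\ge k)\le(e\mu/k)^k$.
\item $\Pr(|X-\mu|\ge A)\le8\big((t\mu+t^2)/A^2\big)^{t/2}$ for $A>0$ and even $4\le t\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of (a) and (b)]
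For $i\le k$ we have $\E\binom Xi\le\mu^i/i!$. Now use $(1+\delta)^X\one[X\le k]\le\sum_{i\le k}\delta^i\binom Xi$ and $\one[X\ge k]\le\binom Xk$.
\end{proof}

We may assume $\epsilon\le1/2$. Set
\[
\rho=\opt(G),\qquad\Lambda=\lceil\log(2+\epsilon^2n)\rceil,\qquad D=\lceil128\Lambda/\epsilon^2\rceil,\qquad k=200D,\qquad d=20(\Lambda+1).
\]
Since $\log n\le\Lambda+\log(\epsilon^{-2})\le\Lambda/\epsilon^2$, we have $D\ge128\log n$. If $4k>n$, we store the adjacency matrix, which has $O(\Phi(n,\epsilon))$ bits. So assume $4k\le n$. Then $\epsilon^2n\ge1$ and $\Phi(n,\epsilon)=\Theta(nD\Lambda^2)$. For union bounds we use
\begin{equation}\label{eq:union}
\sum_{\emptyset\ne S\subseteq V}\Big(\frac{|S|}{en}\Big)^{5|S|}\le\sum_{j=1}^n\Big(\frac j{en}\Big)^{4j}\le n^{-3}.
\end{equation}

Take $d$ blocks of $128k$ \emph{cells} each. For every $v\in V$, let $\Gamma(v)$ consist of one uniformly random cell from each block. A cell is \emph{private} for $A\subseteq V$ if it lies in $\Gamma(v)$ for exactly one $v\in A$.

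\begin{lemma}\label{lm:expander}
With probability at least $1-n^{-3}$, every $A$ with $1\le|A|\le4k$ has more than $d|A|/2$ private cells.
\end{lemma}
\begin{proof}
Let $j=|A|$ and reveal the $dj$ choices in turn. Each repeats an earlier cell with conditional probability at most $j/(128k)$. The conclusion holds for $A$ unless there are at least $dj/4$ repeats. As $j/(8k)\le1/2$, this has probability at most
\[
2^{dj}\Big(\frac j{128k}\Big)^{dj/4}=\Big(\frac j{8k}\Big)^{5(\Lambda+1)j}\le\Big(\frac j{8k2^\Lambda}\Big)^{5j}\le\Big(\frac j{en}\Big)^{5j}.
\]
Inequality \eqref{eq:union} completes the proof.
\end{proof}

Fix such a $\Gamma$. Each vertex $u$ has its own table, holding an independent uniform $\Lambda$-bit string in each cell. Let $g_u(v)$ be the XOR of the entries of this table in the cells $\Gamma(v)$. By Lemma \ref{lm:expander}, the indicator vectors of any $k$ sets $\Gamma(v)$ are linearly independent over $\mathbb F_2$. Hence the values of $g_u$ are uniform and $k$-wise independent.

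The \emph{level} of a pair $\{u,v\}$ is the number of leading zeros of $g_u(v)\oplus g_v(u)$. Let $H_i$ consist of the edges of $G$ of level at least $i$. Each edge lies in $H_i$ with probability $p_i=2^{-i}$.

Suppose that we reveal the tables in any fixed order of the vertices. The table of $u$ then determines the levels of the pairs joining $u$ to earlier vertices. Conditioned on the earlier tables, these levels are $k$-wise independent and have their original distribution. In particular, the levels of all pairs are $k$-wise independent.

\begin{algorithm}[ht]
\textbf{Input:} A dynamic stream on $V=\{0,\dots,n-1\}$.

\textbf{Output:} A $(1-\epsilon)$-approximate densest subgraph, with probability at least $1-1/n$.
\begin{algorithmic}[1]
\STATE Choose $\Gamma$, the tables, and independent uniform offsets $o_u\in\mathbb Z_n$ for $u\in V$.
\STATE For each level create $n$ buckets. Each bucket has one bit per cell, initially zero.
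\FOR{each insertion or deletion of an edge $\{u,v\}$, where $u<v$}
\STATE In bucket $(v+o_u)\bmod n$ of the level of $\{u,v\}$, flip the bits of the cells $\Gamma(u)$.
\ENDFOR
\FOR{$i=\Lambda,\Lambda-1,\dots,0$}
\STATE Decode the buckets of level $i$ (Lemma \ref{lm:recover}) and form $H_i$.
\STATE If $\opt(H_i)\ge2D$ or $i=0$, return a densest vertex set of $H_i$.
\ENDFOR
\end{algorithmic}
\caption{Densest Subgraph in Optimal Space}\label{alg:main}
\end{algorithm}

Call level $i$ \emph{light} if $p_i\rho\le16D$. We will see that the algorithm decodes only light levels.

\begin{lemma}\label{lm:sample}
For each light level $i$, the following hold with probability $1-O(n^{-3})$.
\begin{enumerate}[(a)]
\item $H_i$ has at most $kn$ edges.
\item Every $S$ with $\den_{H_i}(S)\ge2D$ satisfies $p_i\den_G(S)\ge(1-\epsilon/2)\den_{H_i}(S)$.
\item If $p_i\rho\ge D$, then $\opt(H_i)\ge(1-\epsilon/4)p_i\rho$.
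\end{enumerate}
\end{lemma}
\begin{proof}
Every subgraph of $G$ has a vertex of degree at most $2\rho$. We can therefore order $V$ so that each vertex has at most $2\rho$ earlier neighbors. In $H_i$ it has at most $32D$ of them in expectation. By Lemma \ref{lm:tails}(b), with probability at least $1-n2^{-k}$ no vertex has more than $k$ earlier neighbors in $H_i$. This gives (a).

For (b), fix $S$ and let $\delta=\epsilon/4$. For $u\in S$, let $X_u$ count the edges of $H_i$ from $u$ to earlier vertices of $S$. Revealing the tables in order and applying Lemma \ref{lm:tails}(a) at each step gives
\[
\E\prod_{u\in S}(1+\delta)^{X_u}\one[X_u\le k]\le\exp(\delta p_ie_G(S)).
\]
All the indicators equal $1$ on the event above. By Markov's inequality and \eqref{eq:union}, with probability $1-O(n^{-3})$ every $S$ satisfies
\[
\ln(1+\delta)\,\den_{H_i}(S)\le\delta p_i\den_G(S)+5\ln(en/|S|).
\]
If $\den_{H_i}(S)\ge2D$, then $|S|\ge4D$ because $H_i$ is simple. The last term is then at most $5\Lambda\le\delta^2\den_{H_i}(S)$. Together with $\ln(1+\delta)\ge\delta-\delta^2$, this proves (b).

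For (c), let $S^*$ be a densest set of $G$. Since $|S^*|\ge\rho\ge D$, the mean $\mu$ of $e_{H_i}(S^*)$ is at least $D^2$. Lemma \ref{lm:tails}(c) with $t=2D$ and $A=\epsilon\mu/4$ bounds the failure probability by $8(64/(\epsilon^2D))^D\le8\cdot2^{-D}$.
\end{proof}

\begin{lemma}\label{lm:recover}
If $G$ has at most $kn$ edges of level $i$, they can be recovered in polynomial time, with probability at least $1-n^{-3}$ over the offsets.
\end{lemma}
\begin{proof}
Within a bucket, an edge is determined by its smaller endpoint. The number of edges in a bucket is thus a sum of independent Boolean variables, one for each offset, with mean at most $k$. With probability at least $1-ne^{-k/3}$, no bucket has more than $2k$ edges.

To decode a bucket, we maintain a guess of its set of smaller endpoints, initially empty. While some $u$ has a one in more than $d/2$ cells of $\Gamma(u)$, we toggle $u$ in the guess and flip all cells of $\Gamma(u)$. The number of ones is initially at most $2kd$ and decreases at every step.

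Let $A$ be the symmetric difference between the guess and the true set. Every private cell of $A$ holds a one. The size of $A$ starts at most at $2k$ and changes by one per step. It cannot reach $4k$, since there would then be more than $2kd$ ones. While $A\ne\emptyset$, Lemma \ref{lm:expander} provides a vertex that can be toggled. So the process ends with $A=\emptyset$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main}(a)}
With probability at least $1-1/n$, Lemma \ref{lm:expander} holds, and Lemmas \ref{lm:sample} and \ref{lm:recover} hold at all light levels. Level $\Lambda$ is light because $2^{-\Lambda}\rho\le\epsilon^{-2}$. Let $i^*$ be the smallest light level. If $i^*>0$, then $p_{i^*}\rho>8D$, and so $\opt(H_{i^*})\ge2D$. Hence Algorithm \ref{alg:main} stops at a light level $i$, having recovered $H_i$ correctly.

If $i=0$, its output $S$ is optimal. Otherwise Lemma \ref{lm:sample}(b) gives $p_i\rho\ge p_i\den_G(S)\ge D$. Then (b) and (c) give
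\[
\den_G(S)\ge(1-\epsilon/2)\opt(H_i)/p_i\ge(1-\epsilon)\rho.
\]

There are $O(D\Lambda)$ cells, so the tables and the buckets take $O(nD\Lambda^2)$ bits. The offsets and $\Gamma$ take $O(n\Lambda\log n)=O(nD\Lambda)$ bits. An update reads $2d$ table entries and flips $d$ bits, which takes $O(\Lambda)$ time.
\end{proofof}

For a $1/\alpha$-approximation we sample vertices as well as edges, a device used for matching size in \cite{AKL}.

\begin{proofof}{Theorem \ref{thm:alpha}(a)}
By Theorem \ref{thm:main}(a) we may assume $\alpha\ge2000$. Let $q\in[1000/\alpha,2000/\alpha]$ be a power of two, and let $B=\lceil4000q^2n\log n\rceil$. Sample the vertices $4$-wise independently at rate $q$, and let $G'$ be the induced subgraph. For each $0\le i\le\lceil\log n\rceil$, let $H_i$ now be a $B$-wise independent sample of the edges of $G'$ at rate $p_i=2^{-i}$, defined by a random polynomial.

We keep the size of each $H_i$ and its BCH syndrome of $O(B\log n)$ bits, from which $H_i$ is recovered in polynomial time if it has at most $B$ edges \cite{MS}. We also keep $m$, and an $L_0$-sampler of $O(\log^3n)$ bits that returns an edge with probability $1-1/n$ \cite{JST}. The total space is $O(B\log^2n)$, as required.

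We output the candidate of highest score from the following list. The set $V$ has score $m/n$, and the sampled edge has score $1/2$. For each recovered $H_i$, a densest set of $H_i$ has score $\opt(H_0)$ if $i=0$, and $(\opt(H_i)-3\log n)/(2p_i)$ otherwise. Lemma \ref{lm:tails}(a) with $\delta=1$ gives
\[
\Pr\big(2p_ie_G(S)+3|S|\log n\le e_{H_i}(S)\le B\big)\le n^{-3|S|}.
\]
So with probability $1-o(1)$, no score exceeds the density of its candidate in $G$. It remains to find a score of at least $\rho/\alpha$. The first two candidates allow us to assume $m<n\rho/\alpha$ and $\rho>\alpha/2$. In particular $q\rho\ge500$.

Let $S^*$ be a densest set and let $j=|S^*|\ge\rho$. The number of its edges in $G'$ has mean $q^2\rho j$. Its variance is at most $q^2\rho j+2q^3\rho j^2$, since the squared degrees inside $S^*$ sum to at most $2\rho j^2$. By Chebyshev's inequality it is below half its mean with probability at most $12/500$. By Markov's inequality, with probability at least $0.8$ the graph $G'$ has at most $10qj$ vertices of $S^*$ and at most $10q^2m$ edges. On these events $\rho':=\opt(G')\ge q\rho/20\ge50\rho/\alpha$.

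Take the smallest $i$ with $p_i\rho'\le200\log n$. The expected size of $H_i$ is at most $10q^2mp_i\le40q^2n\log n$, so $H_i$ is recovered with probability at least $0.99$. If $i=0$, its score is $\rho'$. Otherwise $p_i\rho'>100\log n$, and Chebyshev's inequality gives $\opt(H_i)\ge p_i\rho'/2$ with probability $1-o(1)$. The score is then at least $\rho'/5\ge\rho/\alpha$. The failure probabilities sum to less than $1/3$.
\end{proofof}

\section{A General Family of Hard Streams}\label{sec:GF}

We now define the streams behind all our lower bounds. The notation of Section \ref{sec:DS} is no longer in force.

The family has three parameters $\theta,\gamma,N$, where $0<\theta\le1$. Let $z$ be the largest power of two with $z^{40}\le\theta^2n$. We assume that $z$ exceeds a sufficiently large absolute constant, and $o(1)$ refers to $z\to\infty$. We require $1/\gamma$ and $N$ to be integers with
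\[
2\le1/\gamma\le\sqrt z,\qquad n/\sqrt z\le N\le n/4.
\]
Set
\[
w=z^{24},\qquad t=z^{18},\qquad\tau=t/w=z^{-6},\qquad K=\lfloor n/(2w)\rfloor,\qquad h=Kt,\qquad\pi=h/N.
\]
Then $Kw\ge n/3$, $K\ge z^{15}/\theta^2$ and $z^{-6}\le\pi\le z^{-5}$.

We designate $N$ vertices as \emph{rows} and $Kw$ others as \emph{columns}. The columns are split into parts $P_1,\dots,P_K$ of size $w$. At least $n/4$ vertices remain spare. A \emph{slot} is a pair $(u,j)$, where $u$ is a row and $j\in[K]$.

For a \emph{scale} $\ell\in\{1,\dots,\log z\}$, let $s_\ell=2^\ell z/\theta^2$ and $a_\ell=s_\ell/K$. When $\ell$ is fixed, we write $s=s_\ell$, $a=a_\ell$ and $\bar a=a_1+\dots+a_\ell$. We have
\begin{equation}\label{eq:params}
2z\le\theta^2s\le z^2,\qquad s\ge n^{1/40},\qquad a\le z^{-13},\qquad\bar a<2a.
\end{equation}
The random stream $\mathcal D_\ell$ is generated as follows, with independent choices.
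\begin{itemize}
\item \textbf{Hubs and planted rows:} Choose a uniform $t$-subset $T_j$ of each $P_j$. The $h$ vertices of $T=\bigcup_jT_j$ are the \emph{hubs}. Give each row $u$ a bit $b_u$ that equals $1$ with probability $\pi$. The rows in $U=\{u:b_u=1\}$ are \emph{planted}.
\item \textbf{Insertions:} For each slot $(u,j)$, choose a uniform $x_{uj}\in P_j$ and insert $\{u,x_{uj}\}$.
\item \textbf{Deletions:} Keep the edge of slot $(u,j)$ with probability $\bar a+a\,\phi_{b_u}(x_{uj},T_j)$, and otherwise delete it. Here
\[
\gamma_b=\gamma+b\theta(1-\gamma),\qquad
\phi_b(x,T_j)=\begin{cases}\gamma_b/\tau&\text{if }x\in T_j,\\(1-\gamma_b)/(1-\tau)&\text{otherwise.}\end{cases}
\]
\item \textbf{Padding:} Insert a graph $F$ that is determined by $(\ell,T)$ and has no edge between a row and a column. Each application chooses its own $F$.
\end{itemize}
Within each phase, the updates come in lexicographic order. Note that $0\le\phi_b\le z^6$, and that $\phi_b$ has average $1$ over either of its arguments. In particular, the degree of a row after the deletions says nothing about whether it is planted.

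\begin{definition}
An algorithm \emph{$\eta$-detects the planted rows} if for every scale $\ell$, with probability at least $1/2$, its output $S\subseteq V$ on $\mathcal D_\ell$ satisfies $|S\cap U|\ge\eta h$ and $|S|\le zh$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\eta\ge1/z$. A one-pass algorithm that $\eta$-detects the planted rows uses
\[
\Omega\left(\frac{\eta N\log^3z}{\log(1+\theta^2/\gamma)}\right)\text{ bits.}
\]
\end{theorem}

Put $r=t/\gamma$, $\kappa=\theta^2/\gamma$ and $k=\ln z/\ln(1+\kappa)$, where $k$ need not be an integer. Then $r\le w$ and $1+\kappa\le z$. Also $k\ge\max\{1,1/\kappa\}$, so $s\le z^3k$ at every scale. We measure entropy and information in nats.

We start with a single row. The following lemma says that a test with very few false positives must know about $k$ of the row's edges. The notion of a heavy point in its proof is related to the blockwise density of \cite{GLMWZ}.

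\begin{lemma}\label{lm:row}
Let $R_j$, $j\in J$, be sets of size $r$, where $|J|\le z^5k$. Let $\mu$ be a distribution on $\prod_jR_j$, and let $\mathcal K$ be its relative entropy with respect to the uniform distribution. For $b\in\{0,1\}$, draw $x\sim\mu$. Then draw $t$-subsets $T_j\subseteq R_j$ independently, with probabilities proportional to
\begin{equation}\label{eq:tilt}
1+b\theta\sigma_j(x_j),\qquad\text{where }\sigma_j(y)=\one[y\in T_j]/\gamma-1.
\end{equation}
Write $\E_b$ for expectation in this experiment. Every $[0,1]$-valued function $f$ of $(T_j)_{j\in J}$ satisfies
\[
\E_1f\le\frac{\mathcal K}{k\ln z}+z^{-2}+\sqrt{2z\E_0f}.
\]
\end{lemma}
\begin{proof}
Call $x$ \emph{heavy} if $\Pr_{x'\sim\mu}(x'_I=x_I)>r^{-|I|/2}$ for some $I\subseteq J$ with $|I|>k$. Let $\mathcal H$ be the set of heavy points. For $i>k$ there are at most $(ez^5)^i$ sets $I$ of size $i$. Each has at most $r^{i/2}$ patterns of probability above $r^{-i/2}$. Since $r\ge z^{18}$, the uniform measure of $\mathcal H$ is at most
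\[
\sum_{i>k}(ez^5)^iz^{-9i}\le z^{-3k}.
\]
Apply the variational inequality $\E_\mu g\le\mathcal K+\ln\E_{\rm unif}e^g$ to $g=k\ln z\cdot\one_{\mathcal H}$. This gives
\begin{equation}\label{eq:heavy}
\mu(\mathcal H)\le\frac{\mathcal K+\ln(1+z^{-2k})}{k\ln z}\le\frac{\mathcal K}{k\ln z}+z^{-2}.
\end{equation}

When $b=0$, the sets $T_j$ are uniform and independent. For $y\ne y'$ in $R_j$ we have
\[
\E_0\sigma_j(y)=0,\qquad\E_0\sigma_j(y)^2\le1/\gamma,\qquad\E_0\sigma_j(y)\sigma_j(y')=\frac{t(t-1)}{\gamma^2r(r-1)}-1\le0.
\]
Given $x$, the density of the sets for $b=1$ relative to $b=0$ is therefore $W_x=\prod_j(1+\theta\sigma_j(x_j))$. Its factors are nonnegative, and $\E_0W_xW_{x'}\le(1+\kappa)^{|I|}$ for $I=\{j:x_j=x'_j\}$. If $x$ is not heavy, summing over the possible sets $I$ gives
\[
\sum_{x'}\mu(x')\E_0W_xW_{x'}\le(1+\kappa)^k+\sum_{i>k}(ez^5)^i\,z^i\,z^{-9i}\le2z.
\]
Thus $W=\sum_{x\notin\mathcal H}\mu(x)W_x$ has $\E_0W^2\le2z$. By Cauchy--Schwarz,
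\[
\E_1f\le\mu(\mathcal H)+\E_0[Wf]\le\mu(\mathcal H)+\sqrt{2z\E_0f},
\]
and \eqref{eq:heavy} finishes the proof.
\end{proof}

Next we divide the memory of the algorithm among the rows and scales. The insertion phase is the same at all scales, and we generate it with some auxiliary variables. Independently for each slot, choose a uniform $r$-subset $R_{uj}\subseteq P_j$, called its \emph{list}, and a uniform $x_{uj}\in R_{uj}$. Also choose an independent \emph{label} $\lambda_{uj}$, equal to each scale $\ell$ with probability $a_\ell$ and to $\infty$ with the remaining probability.

Let $M$ be the memory state after the insertion phase. Let $C_\ell$ consist of the random string of the algorithm, all lists and labels, and the values $x_{uj}$ with $\lambda_{uj}>\ell$. Define
\[
X_{\ell v}=(x_{vj}:\lambda_{vj}=\ell),\qquad I_{\ell v}=I(X_{\ell v};M\mid C_\ell).
\]
Given $C_\ell$, the variables $X_{\ell v}$ of different rows are independent, and each is uniform on its product of lists. Adding all of them to $C_\ell$ gives $C_{\ell-1}$. Therefore
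\begin{equation}\label{eq:chain}
\sum_\ell\sum_vI_{\ell v}\le\sum_\ell\big(H(M\mid C_\ell)-H(M\mid C_{\ell-1})\big)\le H(M).
\end{equation}

Fix a scale $\ell$ and a row $v$, and let $J=\{j:\lambda_{vj}=\ell\}$. For $b\in\{0,1\}$, the experiment $\mathcal E_b$ completes the stream as follows.
\begin{enumerate}
\item For $j\in J$, draw $T_j\subseteq R_{vj}$ according to \eqref{eq:tilt}, with $x_j=x_{vj}$. Keep the edge of $(v,j)$.
\item If $\lambda_{vj}<\ell$, draw a uniform $t$-subset $T_j\subseteq P_j$ and keep the edge of $(v,j)$.
\item If $\lambda_{vj}>\ell$, proceed as in Step 2 with probability $a/(1-\bar a)$. Otherwise delete the edge of $(v,j)$, and draw a $t$-subset $T_j\subseteq P_j$ with probability proportional to $1-\bar a-a\phi_0(x_{vj},T_j)$.
\item For each row $u\ne v$, draw $b_u$ as in $\mathcal D_\ell$. Keep the edge of $(u,j)$ if $\lambda_{uj}\le\ell$. If $\lambda_{uj}>\ell$, keep it with probability $a\phi_{b_u}(x_{uj},T_j)/(1-\bar a)$, and otherwise delete it.
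\item Resume the algorithm from $M$ on the deletions and the padding.
\end{enumerate}
Only edges with labels above $\ell$ are deleted. So Steps 2--5 use nothing but $C_\ell$, $M$, $(T_j)_{j\in J}$ and fresh randomness, and they do not depend on $b$.

\begin{lemma}\label{lm:simulate}
The stream of $\mathcal E_0$ is distributed as $\mathcal D_\ell$ conditioned on $b_v=0$. The stream of $\mathcal E_1$ is within statistical distance $z^{-2}$ of $\mathcal D_\ell$ conditioned on $b_v=1$.
\end{lemma}
\begin{proof}
For each $j$, consider the triple formed by $x_{vj}$, $T_j$ and the decision to keep or delete the edge of $(v,j)$. These triples are independent, both in $\mathcal E_b$ and in $\mathcal D_\ell$ given $b_v=b$. Given the triples, the other rows have the correct distribution, because Step 4 keeps an edge with total probability $\bar a+a\phi_{b_u}$. It remains to compare the triples. We compute densities relative to independent uniform $x_{vj}\in P_j$ and $T_j\subseteq P_j$.

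Step 1 applies with probability $a$. In that case, the law of $(x_{vj},T_j)$ is invariant under permutations of $P_j$, and $x_{vj}\in T_j$ has probability $\gamma(1+b\theta(1/\gamma-1))=\gamma_b$. So its density is $\phi_b$. Steps 2 and 3 keep the edge with total probability $(\bar a-a)+a=\bar a$, with uniform density. Hence kept edges have density $\bar a+a\phi_b$, exactly as in $\mathcal D_\ell$.

Step 3 deletes the edge with total probability $1-\bar a-a$. This equals the average of $1-\bar a-a\phi_0$ over $T_j$. Hence deleted edges have density $1-\bar a-a\phi_0$, compared with $1-\bar a-a\phi_b$ in $\mathcal D_\ell$. This proves the claim for $b=0$.

For $b=1$, the $\chi^2$-divergence of the true triple from the simulated one is
\[
\E\frac{a^2(\phi_1-\phi_0)^2}{1-\bar a-a\phi_0}\le\frac{2a^2\theta^2}{\tau(1-\tau)}\le\frac{4a^2\theta^2}\tau.
\]
Relative entropy is at most $\chi^2$-divergence and adds over independent triples. By \eqref{eq:params}, its total is at most $4Ka^2\theta^2/\tau=4a\theta^2s/\tau\le4z^{-5}$. Pinsker's inequality completes the proof.
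\end{proof}

\begin{proofof}{Theorem \ref{thm:general}}
Fix $\ell$. Let $q_b(v)$ be the probability under $\mathcal D_\ell$, given $b_v=b$, that $v\in S$ and $|S|\le zh$. Counting the planted and the other rows in outputs of size at most $zh$ gives $\pi\sum_vq_1(v)\ge\eta h/2$ and $(1-\pi)\sum_vq_0(v)\le zh$. Since $h=\pi N$,
\begin{equation}\label{eq:rates}
\frac1N\sum_vq_1(v)\ge\frac\eta2,\qquad\frac1N\sum_vq_0(v)\le2z\pi\le2z^{-4}.
\end{equation}

Now fix $v$, and condition on $(C_\ell,M)$ in the experiments $\mathcal E_b$. Let $\mu$ be the conditional law of $X_{\ell v}$. Its relative entropy with respect to the uniform law has expectation $I_{\ell v}$. The probability that Steps 2--5 produce $v\in S$ and $|S|\le zh$ is a function $f$ of $(T_j)_{j\in J}$, the same for both values of $b$.

Since $\E|J|=s\le z^3k$, Lemma \ref{lm:row} applies except with probability $z^{-2}$. We average over $(C_\ell,M)$, using Jensen's inequality and Lemma \ref{lm:simulate}, and obtain
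\[
q_1(v)\le\frac{I_{\ell v}}{k\ln z}+3z^{-2}+\sqrt{2z\,q_0(v)}.
\]
Averaging over $v$ and using \eqref{eq:rates} and $\eta\ge1/z$, we get
\[
\frac1N\sum_v\frac{I_{\ell v}}{k\ln z}\ge\frac\eta2-3z^{-2}-2z^{-3/2}\ge\frac\eta4.
\]
This holds at each of the $\log z$ scales. By \eqref{eq:chain}, $H(M)\ge\frac14\eta Nk\ln z\log z$, which is the claimed bound.
\end{proofof}

\section{Applications}\label{sec:App}

In each application we choose the parameters so that an approximate solution must detect the planted rows. We first record the degrees in the graph $G_0$ of kept edges.

Given $T$ and $U$, the slots are independent. A row has expected degree $K(\bar a+a)\le3s$. A column outside $T$ has expected degree at most $4aN/w\le12sN/n$. By \eqref{eq:params}, both $sN/n$ and $\gamma s$ are at least $s/\sqrt z\ge n^{1/80}$. Chernoff and union bounds thus show that, with probability $1-o(1)$,
\begin{equation}\label{eq:degrees}
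\frac h2\le|U|\le2h,\qquad
\deg_{G_0}(v)\le\begin{cases}4s&\text{for every row }v,\\16sN/n&\text{for every column }v\notin T.\end{cases}
\end{equation}
The number $Y_u$ of hubs adjacent to a row $u$ is binomial, with mean $\mu_{b_u}$, where
\[
\mu_b=\gamma_bs+\tau K\bar a\le(\gamma_b+2\tau)s.
\]

\subsection{Large Approximation Factors}

\begin{proofof}{Theorem \ref{thm:alpha}(b)}
Take $\theta=1$, $1/\gamma=\lceil240\alpha\rceil$, $N=\lfloor\gamma n\rfloor$ and no padding. These parameters are admissible because $z\ge n^{1/40}/2$ and $\alpha\le n^{1/100}$. We have $\mu_1\ge s$ and $\mu_0\le2\gamma s$. With probability $1-o(1)$, in addition to \eqref{eq:degrees}, all planted rows have $Y_u\ge s/2$ and all other rows have $Y_u\le16\gamma s$.

A given planted row and a given hub are adjacent with probability $(\bar a+a/\tau)/w\le2s/h$. For $A\subseteq U$ and $B\subseteq T$, the number $e(A,B)$ of edges between them is a sum of independent Boolean variables, one per slot. So $\E2^{e(A,B)}\le\exp(2s|A||B|/h)$. By Markov's inequality and a union bound, with probability $1-o(1)$ all such pairs satisfy
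\begin{equation}\label{eq:mixing}
e(A,B)\le4s|A||B|/h+3(|A|+|B|)\log n.
\end{equation}

The set $U\cup T$ has density at least $s/6$. So a $1/\alpha$-approximate solution $S$ spans at least $s|S|/(6\alpha)$ edges. Let $A=S\cap U$ and $B=S\cap T$. Every edge of $S$ not between $A$ and $B$ either meets a column outside $T$, or joins an unplanted row to a hub. There are at most $16\gamma s|S|\le s|S|/(12\alpha)$ such edges. Hence
\[
e(A,B)\ge s|S|/(12\alpha).
\]
Since $e(A,B)\le4s|U|\le8sh$, we get $|S|\le96\alpha h\le zh$. Since $3\log n\le s/(24\alpha)$, inequality \eqref{eq:mixing} gives $|A|\ge h/(96\alpha)$.

Thus the algorithm $\eta$-detects the planted rows for $\eta=1/(96\alpha)$. Theorem \ref{thm:general} gives $\Omega(\alpha^{-2}n\log^3n/\log\alpha)$ bits.
\end{proofof}

\subsection{Approximation Within $1-\epsilon$}

\begin{proofof}{Theorem \ref{thm:main}(b)}
For $\epsilon>1/2000$, apply Theorem \ref{thm:alpha}(b) with $\alpha=\max\{2,1/c\}$. For smaller $\epsilon$, it suffices to treat the case $\epsilon^2n\ge c_0$, where $c_0$ is a large constant. Indeed, the case $\epsilon=\sqrt{c_0/n}$ then gives $\Omega(n^2)$ for all smaller $\epsilon$.

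Take $\theta=2000\epsilon$, $\gamma=1/2$ and $N=\lfloor n/4\rfloor$. At scale $\ell$, set
\[
\Delta=\mu_1-\mu_0=\theta s/2\ge z,\qquad D=\lceil8s\rceil,\qquad y=\lceil\mu_0+\Delta/4\rceil.
\]
Note that $y\le D\le h$.

\medskip\noindent\textbf{The padding:}
Take four disjoint sets $Q_0,\dots,Q_3$ of $h$ spare vertices, and let $Q$ be their union. Each vertex of $Q_i$ picks $D$ neighbors in $Q_{(i+1)\bmod4}$. Each hub picks $D$ neighbors in $Q_1$. Each row picks $D-y$ neighbors in $Q_0$. These edges form $F$. The graph $G=G_0\cup F$ is simple and bipartite, with the rows, $Q_1$ and $Q_3$ on one side.

We fix the picks so that $e_F(S)\le D|S|/2$ whenever $|S|\le h/100$. To see that this is possible, let every vertex pick uniformly without replacement. A set of size $j\le h/100$ makes at most $Dj$ picks. At least $Dj/2$ of them land in the set with probability at most $2^{Dj}100^{-Dj/2}=5^{-Dj}$, and $\sum_{j\ge1}n^j5^{-Dj}<1$. Together with \eqref{eq:degrees}, this gives
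\begin{equation}\label{eq:small}
\den_G(S)\le D/2+4s\le D\qquad\text{whenever }|S|\le h/100.
\end{equation}

\noindent\textbf{Fluctuations:}
Let $\xi_u=\max\{0,|Y_u-\mu_{b_u}|-\Delta/4\}$. The variance of $Y_u$ is at most $2s\le\Delta^2$. By Cauchy--Schwarz and the Chernoff bound,
\[
\E\xi_u\le\Delta\sqrt{\Pr(|Y_u-\mu_{b_u}|>\Delta/4)}\le\Delta e^{-\Omega(\theta^2s)}\le\Delta e^{-\Omega(z)}.
\]
As $N\le z^6h$, we have $\sum_u\xi_u\le\Delta h/z$ with probability $1-o(1)$. Assume this and \eqref{eq:degrees}.

\medskip\noindent\textbf{Charging the edges:}
Charge each edge of $F$ to the vertex that picked it. Charge an edge of $G_0$ to its row if it meets a hub, and to its column otherwise. Vertices of $Q\cup T$ have charge exactly $D$, and the other columns have charge at most $4s\le D$. A row $u$ has charge $D-y+Y_u$. This is at most $D+\xi_u$ if $u\notin U$. If $u\in U$, it lies between $D+\Delta/3-\xi_u$ and $D+\Delta+\xi_u$. Consequently every set $S$ satisfies
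\begin{equation}\label{eq:charge}
e_G(S)\le D|S|+\Delta|S\cap U|+\Delta h/z.
\end{equation}
The set $S_0=U\cup T\cup Q$ contains every edge charged to its members. Hence
\[
e_G(S_0)\ge D|S_0|+\Delta h/6-\Delta h/z\ge D|S_0|+\Delta h/7.
\]
Since $|S_0|\le7h$, we conclude that $\opt(G)\ge D+\Delta/49$.

\medskip\noindent\textbf{Detection:}
We have $\epsilon(D+\Delta/49)\le9\epsilon s=0.009\Delta$. A $(1-\epsilon)$-approximate solution $S$ therefore has density at least $D+\Delta/100$. By \eqref{eq:small}, $|S|>h/100$. Inequality \eqref{eq:charge} now gives
\[
|S\cap U|\ge|S|/100-h/z\ge|S|/200.
\]
It follows that $|S\cap U|\ge h/20000$ and $|S|\le200|U|\le400h\le zh$.

Thus the algorithm $\eta$-detects the planted rows for $\eta=1/20000$. We have $\log z=\Theta(\log(2+\epsilon^2n))$ and $\log(1+2\theta^2)=O(\epsilon^2)$. Theorem \ref{thm:general} gives $\Omega(\epsilon^{-2}n\log^3(2+\epsilon^2n))$ bits.
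\end{proofof}

\subsection{Densest Bipartite Subgraph}

\begin{proofof}{Theorem \ref{thm:bip}}
Our hard graphs are bipartite, so the two problems have the same optimum on them. If $(A,B)$ is an approximate densest bipartite subgraph, then $A\cup B$ is an approximate densest subgraph with the same ratio. This proves the lower bound.

For the upper bound we return to the notation of Section \ref{sec:DS}. Run Algorithm \ref{alg:main} with the bipartite optimum in its last line, and keep the definition of a light level. The proof of Lemma \ref{lm:sample}(b) applies to the edges crossing any fixed bipartition of $S$. The union bound gains a factor $2^{|S|}$, so the sum in \eqref{eq:union} becomes at most $\sum_j(j/(en))^{3j}\le n^{-2}$. Lemma \ref{lm:sample}(c) holds for the bipartite optima of $G$ and $H_i$, with the same proof.

Every graph has a cut containing half its edges, so the bipartite optimum $\rho_{\rm bip}$ of $G$ is at least $\rho/2$. If the smallest light level $i^*$ is positive, then $p_{i^*}\rho_{\rm bip}>4D$. Hence the algorithm still stops at a light level, and the rest of the proof of Theorem \ref{thm:main}(a) is unchanged.
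\end{proofof}

\end{document}
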